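# The Discrete Painlevé VI Hierarchy and the Exact Order of its Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $N$-th member of the discrete Painlevé VI hierarchy of Nijhoff and Walker is a difference system of order $2(N-1)$. We determine when an individual solution obeys a system of lower order. For an explicit open dense set of lattice parameters, and under $2N-1$ inequalities on the monodromy, the order drops exactly when the monodromy is pulled back by a polynomial from fewer singular points. For algebraically independent lattice parameters every solution has full order, apart from two familiar degenerations of the monodromy. Both results hold for all $N$, and allow resonant exponents. The proof also gives the hyperelliptic asymptotics of the hierarchy and the connection formula between $n\to+\infty$ and $n\to-\infty$.

**Key Words**: Discrete Painlevé equations; Garnier systems; Schlesinger transformations; Invariant varieties; Connection formulae.

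## 1. Introduction

A hierarchy of Painlevé type defines new functions only if the order of its members cannot be lowered. This has to be decided solution by solution, since a system without first integrals may still have solutions confined to a subvariety of its phase space.

Nijhoff and Walker [1], extending [2], imposed a similarity constraint on the lattice modified KdV equation in $N$ dimensions. They obtained a discrete Painlevé VI hierarchy, whose members have $2(N-1)$ dependent variables, together with its isomonodromic deformation problem. One of their motives was the prospect of new transcendents, but the order they assigned to the equations was a count of variables. Later work has clarified the structure of these and related discrete Garnier systems, cf. [3]–[6]. The transcendence results that we know for discrete Painlevé equations, cf. [7, 8], concern second-order equations. For the continuous Garnier systems the algebraic solutions have been classified [9]–[11]. We know of no earlier determination of the order of individual solutions of the higher discrete members.

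In this paper we prove two such results. Theorem 1 computes the order of a solution from its monodromy, including all values between $0$ and $2(N-1)$. It applies whenever the minimal capacity continuum through the singular points is a trivalent tree and the solution is not truncated, in the sense of section 2. Theorem 2 removes both conditions when the lattice parameters are algebraically independent.

The idea is that an algebraic relation has the same limit at $n=+\infty$ and at $n=-\infty$, so this limit must be preserved by the connection map. We therefore first derive the asymptotics (Theorem 3). For the reducible monodromy that occurs in Padé approximation, the asymptotics at $+\infty$ go back to Nuttall [12], cf. [13, 14]. We treat general monodromy by the isomonodromy method, cf. [15]. We use the shear coordinates of [16, 17] and their WKB interpretation [18]. The connection map is then a Donaldson–Thomas transformation of the kind studied in [19]. The main new step, in section 5, is the classification of the varieties which this map preserves.

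## 2. The Discrete PVI Hierarchy

Fix $N\ge2$ and put $g=N-1$. The lattice parameters $p_1,\dots,p_N$ are complex, with $t_i=p_i^2$ distinct and nonzero. The constants $\mu,\nu,n_2,\dots,n_N$ are arbitrary, except that $n_j\neq0$; a direction with $n_j=0$ would drop out of the constraint. We write $n=n_1$ and $p=p_1$, and a tilde denotes the step $n\to n+1$, $\nu\to-\nu$. The hierarchy of [1] is

$$1+\tilde a_j=\frac{(p-p_jX_j)\,[(pX_j-p_j)a_j+pX_j+p_j]}{(p^2-p_j^2)X_j},\qquad 
\tilde X_j=\frac{1+\tilde a_1}{1-\tilde a_1}\;\frac{pX_j-p_j}{p-p_jX_j}\tag{2.1}$$

for $j=2,\dots,N$, where $a_1$ is eliminated by the similarity constraint

$$\sum_{i=1}^N n_ia_i=\mu-\nu .\tag{2.2}$$

A *solution* is an orbit, defined for $n\in n_0+\mathbb N$, along which this birational map and its inverse are regular and $nX_j(1-a_1^2)\ne0$. Let $T$ denote two steps, so that $T$ fixes $\nu$.

The *order* $r$ of a solution is one less than the dimension of the Zariski closure of its $T$-orbit in the space of the variables $(n,X_j,a_j)$. Thus $r=0$ means that the solution is algebraic in $n$. At the other extreme, $r=2g$ means that no polynomial relation holds between $n$ and the dependent variables. After discarding finitely many points, the components of the closure dominate the $n$-line, and $T$ permutes them cyclically and birationally.

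### The linear problem

We use the Lax pair of [1] in the following gauge. Choose $u=u_1\neq0$ with $u\tilde u=(1+\tilde a_1)/(1-\tilde a_1)$, and put $u_j=u/X_j$. Set

$$\mathcal A=\frac{\mathcal A_0}{\kappa}+\sum_{i=1}^N\frac{\mathcal A_i}{\kappa-t_i},\qquad 
\mathcal A_i=\frac{n_i}{2}\begin{pmatrix}1+a_i&-(1-a_i)u_i/p_i\\-(1+a_i)p_i/u_i&1-a_i\end{pmatrix},\qquad 
L=\begin{pmatrix}p/u&1\\ \kappa&pu\end{pmatrix}.$$

Here $\mathcal A_0$ is upper triangular with diagonal $(-\frac{\mu+1}2,\frac\mu2)$, and its remaining entry makes the sum of all the residues lower triangular. By (2.2), that sum has diagonal entries $\delta_1=\frac12(\sum n_i-\nu-1)$ and $\delta_2=\frac12(\sum n_i+\nu)$. We claim that

$$\tilde{\mathcal A}=(\partial_\kappa L+L\mathcal A)L^{-1}.\tag{2.3}$$

To check this, compare residues.

- Equations (2.1) say that $L(t_j)$ carries the kernel and image of $\mathcal A_j$ to those of $\tilde{\mathcal A}_j$. So the residues agree at $t_j$ for $j\ge2$.
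- At $0$ both residues are upper triangular with the same diagonal.
- Since $L(t_1)\mathcal A_1=0$, the right side has a simple pole at $t_1$. Its residue kills the image $(1,pu)^t$ of $L(t_1)$, as does $\tilde{\mathcal A}_1$.
- After conjugation by $\mathrm{diag}(1,\sqrt\kappa)$, the right side is $\kappa^{-1}\mathrm{diag}(\delta_2,\delta_1+1)+O(\kappa^{-3/2})$ at infinity, and $(\delta_2,\delta_1+1)=(\tilde\delta_1,\tilde\delta_2)$. This fixes the diagonal of the residue at $t_1$, and then the last entry at $0$.

Now put $x=1/(\kappa-t_1)$, remove the trace, and diagonalise $\mathcal A_1$. The system $\partial_\kappa\psi=\mathcal A\psi$ becomes

$$\frac{d\psi}{dx}=\frac{s}{P(x)}\begin{pmatrix}A&B\\C&-A\end{pmatrix}\psi,\qquad s=\frac n2,\qquad P=\prod_{i=0}^N(x-x_i).\tag{2.4}$$

The polynomial $A$ is monic of degree $g+1$, and $B,C$ have degree at most $g$. They are defined up to the $\mathbb C^*$-action $(B,C)\to(cB,C/c)$. The exponent differences $\theta_i$ at the poles $x_i$ are $\mu+\frac12,\ \nu+\frac12,\ n_2,\dots,n_N$, and the local monodromies have traces $\tau_i=2\cos\pi\theta_i$.

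If the residues at $\kappa=0,\infty$ are not scalar, their eigenlines recover the original basis up to scaling. The system (2.4) then determines all the $X_j$ and $a_j$.

For $\mathrm{Re}\,s>0$ there is a solution $\psi^+\sim x^{-s}(0,1)^t$ at infinity. For $2s\notin\mathbb Z$ both $\psi^+$ and $\psi^-\sim x^s(1,0)^t$ exist. The map $T$ sends $s$ to $s+1$ and acts by the matrix $x\tilde LL$, which is polynomial in $x$ with determinant one. It preserves the monodromy and, since $L(t_1)\mathcal A_1=0$, the line spanned by $\psi^+$. We call the monodromy together with this line the *marked monodromy* of the solution.

### The Chebotarev tree

We recall some facts from [23, 24]. The continuum $\Delta$ of least capacity containing the $x_i$ is a tree. The Green function of its exterior is $\mathrm{Re}\int\lambda$, where

$$\lambda=\frac{y\,dx}{P},\qquad y^2=P(x)V(x),\tag{2.5}$$

and $V$ is monic of degree $g$ with its zeros on $\Delta$.

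We call the lattice parameters *regular* if $PV$ has simple zeros. The leaves of $\Delta$ are then the $x_i$, its inner vertices are trivalent, and its set of edges $\mathcal E$ has $2g+1$ elements. Let $\ell_e>0$ be the equilibrium measure of the edge $e$, so that $\sum\ell_e=1$.

Regular parameters form an open dense set. Each isotopy class of trivalent trees occurs on an open cell of Teichmüller space, and the $\ell_e$ are coordinates on that cell.

A solution is *truncated* if, for some edge, the continuations of $\psi^+$ from infinity to its two sides are proportional. So a solution is non-truncated when its marked monodromy satisfies $2N-1$ inequalities.

**Theorem 1.** *Let the lattice parameters be regular, and consider a non-truncated solution. Among all ways of writing its projectivised marked monodromy as the pull-back, by a polynomial, of a marked projective local system on a punctured plane, let $N'+1$ be the least number of finite punctures. Then the order of the solution is exactly $2(N'-1)$.*

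*In particular, the order is $2(N-1)$ in each of the following cases:*

*(a) no two distinct edges satisfy $\ell_e=\ell_f$ or $\ell_e=2\ell_f$;*

*(b) some $\tau_i^2$ differs from $0$, from $1$ and from all the other $\tau_k^2$.*

Removable singularities of a pull-back are disregarded here. The identity polynomial is allowed, so $N'\le N$.

**Theorem 2.** *Let $t_1,\dots,t_N$ be algebraically independent over $\mathbb Q(\mu,\nu,n_2,\dots,n_N)$. Then every solution has order $2(N-1)$, unless the local monodromy at some $x_i$ is scalar, or the monodromy group preserves a pair of lines containing that of $\psi^+$.*

The hypothesis of Theorem 2 holds for almost all real lattice parameters, as well as for almost all complex ones.

## 3. Isomonodromic Deformation Problem

We first introduce coordinates on the non-truncated marked monodromies. Walk anticlockwise round $\Delta$. Each edge is passed once on each side, and we call these passages *darts*. Number the darts consecutively, and let $j^*$ be the other dart on the edge of $j$. Corner $j$ lies between darts $j$ and $j+1$. A quantity attached to an edge may also be indexed by either of its darts.

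Continue $\psi=\psi^+$ along the walk. Let $\psi'$ and $\psi''$ be determinations of $\psi^+$ on the far sides of darts $j$ and $j+1$. Write $[\,,]$ for the Wronskian, and put

$$\hat c_j=\frac{[\psi'',\psi']}{[\psi,\psi'][\psi,\psi'']}\quad\text{at an inner vertex},\qquad \hat c_j=-\frac1{[\psi,M\psi]}\quad\text{at a leaf},\tag{3.1}$$

where $M$ is the local monodromy at the leaf. Let $\tau(j)=1$ in the first case and $\tau(j)=\mathrm{tr}\,M$ in the second. The solutions $\phi_j=\psi'/[\psi,\psi']$ satisfy

$$\phi_{j+1}=\phi_j+c_j\psi,\qquad c_j=\tau(j)\,\hat c_j .\tag{3.2}$$

At a leaf this is the identity $M+M^{-1}=\mathrm{tr}\,M$.

Let $w_e$ be the Wronskian of the determinations used on the darts $j,j^*$ of $e$. From (3.1) we have $w_e^2\hat c_{j-1}\hat c_{j^*}=1$. Hence

$$Z^+_e=\hat c_j/\hat c_{j-1}=w_e^2\,\hat c_j\hat c_{j^*}\tag{3.3}$$

depends only on the edge, and not on any normalisation. One full turn multiplies $\psi$ by $e^{-2\pi is}$, so $\prod_e Z_e^+=\pm e^{2\pi is}$.

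**Lemma 3.1.** *For given $\tau_i$, the $Z^+_e$ identify the non-truncated marked monodromies with $(\mathbb C^*)^{\mathcal E}$. For $\mathrm{Re}\,s>0$, a non-truncated system (2.4) is determined up to $\mathbb C^*$ by $s$ and $Z^+$.*

*Proof.* Normalise the three lines at one inner vertex. For an inner edge, $Z_e^+$ is a cross-ratio of the four adjacent lines, so it determines the new line at the next vertex. For an edge ending at a leaf, $Z_e^+=-[\psi,\chi]/[M\psi,\chi]$, where $\chi$ spans the third line at the inner end. This fixes $M\psi$ on a known line, and then $M^2\psi=\tau_iM\psi-\psi$ fixes $M$. Any nonzero values can be used.

No local monodromy is scalar. Hence the Levelt form at $x_i$ is determined by the monodromy and $\theta_i$, even at resonance. At infinity it is determined by the marked line and $s$. The ratio of matching fundamental matrices of two such systems is therefore holomorphic on the sphere. It is thus constant, and it is diagonal by the normalisation of (2.4). ∎

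Since $(\mathbb C^*)^{\mathcal E}$ is connected, the sign in $\prod Z_e^+=\pm e^{2\pi is}$ is the same for all monodromies.

Now let $2s\notin\mathbb Z$, and define $Z^-_e$ as the *reciprocal* of (3.3) formed with $\psi^-$. Write $\psi^-=\phi_j+\hat c_j\rho_j\psi$, normalising so that $[\psi,\psi^-]=1$. By (3.2),

$$\rho_j=\tau(j)+Z^+_{j+1}\rho_{j+1}.\tag{3.4}$$

The sequence $\rho_j$ is the unique solution of (3.4) that is periodic over a full turn. It is therefore a rational function of $Z^+$, holomorphic at $Z^+=0$.

Let $w_e^-$ be the Wronskian of the two determinations of $\psi^-$ at $e$. Expanding it gives

$$w_ew^-_e=F_e(Z^+),\qquad F_e=1+Z^+_e\rho_j\rho_{j^*}.\tag{3.5}$$

By (3.1), the product of $\hat c_j$ and its analogue for $\psi^-$ is $F_{j^*-1}/(F_jF_{j+1})$, at both kinds of corner. Taking ratios, we obtain the *connection formula*

$$Z_e^-=Z_e^+\,\frac{F_{j+1}F_{j^*+1}}{F_{j-1}F_{j^*-1}}=Z^+_e\prod_fF_f^{\,\varepsilon_{ef}} .\tag{3.6}$$

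The skew matrix $\varepsilon$ is a sum of cyclic $3\times3$ blocks, one for each inner vertex.

*The kernel of $\varepsilon$ consists of the constant vectors.* Indeed, let $\varepsilon k=0$. For an edge $e$ at an inner vertex, form the difference of $k$ on the next and the previous edge there. These differences sum to zero at each vertex. They are opposite at the two ends of an inner edge, and they vanish on the edges ending at leaves. On a tree they must all vanish, so $k$ is constant.

## 4. Hyperelliptic Asymptotics

Put $\hbar=1/s$. Let $Q$ be the polynomial of degree at most $g+1$ with $Q(x_i)=\frac14\theta_i^2P'(x_i)^2$. The condition on the exponents reads

$$A^2+BC=P\,(V+\hbar h)+\hbar^2Q,\qquad \deg h\le g-1.\tag{4.1}$$

Let $\mathcal M$ be the variety of all $(\hbar,A,B,C,h)$ satisfying (4.1), and let $\mathcal M_0$ be its fibre at $\hbar=0$. Until the end of section 5 the lattice parameters are regular.

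The function $\hbar$ is then a submersion along $\mathcal M_0$. To see this, note that $A,B,C$ have no common zero as sections of $\mathcal O(g+1)$. By the Koszul complex, the kernel of $(2A,C,B):\mathcal O(g)^3\to\mathcal O(2g+1)$ is a quotient of $\mathcal O(-1)^3$. It has no $H^1$, so the differential of $A^2+BC$ is surjective.

### The limiting phase space

Let $\Sigma$ be the genus $g$ curve (2.5), with points $\infty^\pm$ at which $y\sim\pm x^{g+1}$. The preimages $\gamma_e$ of the edges form a basis of $H_1(\Sigma\setminus\{\infty^\pm\})$. We orient them so that $\oint_{\gamma_e}\lambda=2\pi i\ell_e$. To a point of $\mathcal M_0$ we attach

$$\omega=\Big(h+A'+(y-A)\frac{B'}{B}\Big)\frac{dx}{2y},\qquad \Pi_e=\exp\oint_{\gamma_e}\omega .\tag{4.2}$$

The divisor of residues of $\omega$ satisfies

$$\mathrm{Res}\,\omega+\tfrac{g-1}2(\infty^++\infty^-)=D-\infty^+,\qquad D=\{B=0,\ y=-A\}+(g-\deg B)\,\infty^-.\tag{4.3}$$

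The finite residues are integers. So $\Pi$ is a holomorphic map into

$$\mathbb T=\Big\{\zeta\in(\mathbb C^*)^{\mathcal E}:\ \prod\zeta_e=(-1)^{g+1}\Big\}.$$

A point of $\mathbb T$ is the monodromy of a unique line bundle of degree $g-1$ with a connection having fixed residues at $\infty^\pm$. For (4.2) the bundle is that of the divisor (4.3). This gives $\mathbb T$ a second algebraic structure, as a torsor under the universal vector extension of the Jacobian [26]. We call it the *de Rham structure*. In it, $\mathbb T$ is an affine bundle over $\mathrm{Pic}^{g-1}\Sigma$. Translations, invariant vector fields and the forms $d\log\zeta_e$ are algebraic in both structures.

Let $\Theta\subset\mathbb T$ be the locus where the bundle has a nonzero section. We write $q^\ell=(e^{2\pi is\ell_e})_{e\in\mathcal E}$.

**Lemma 4.1.** *The map $\Pi$ is an isomorphism from $\mathcal M_0/\mathbb C^*$ onto $\mathbb T\setminus\Theta$ with its de Rham structure. For each $\zeta\in\mathbb T$ there is an integer $k$ with $\zeta e^{2\pi ik\ell}\notin\Theta$.*

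*Proof.* This is Jacobi's description of the Jacobian, cf. [25]. A bundle of degree $g-1$ without sections is uniquely of the form $\mathcal O(D-\infty^+)$, where $D$ is effective and contains neither $\infty^+$ nor a fibre of $x$. The finite part of $D$ determines $B$ up to scale, and $A$ modulo $B$. The condition $\deg(PV-A^2)\le g+\deg B$ determines the rest of $A$. Finally, $h\,dx/2y$ runs through the holomorphic differentials. So $\Pi$ is bijective, and it is algebraic in the de Rham structure by (4.2).

Multiplication by $e^{2\pi i\ell}$ adds $\lambda$ to $\omega$, and so twists the bundle by $\infty^--\infty^+$. A bundle with a section has a divisor $D_0+k_+\infty^++k_-\infty^-$, where $k_\pm\ge0$ and $D_0$ is effective, finite and contains no fibre. Twisting $k_++1$ times brings it to the form above. ∎

**Lemma 4.2.** *In a local trivialisation of $\mathcal M$ near a point of $\mathcal M_0$, uniformly for $\pm\mathrm{Re}\,s>0$,*

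$$Z^\pm=q^\ell\,\Pi\,(1+O(\hbar)).\tag{4.4}$$

*Proof.* Take a gradient line of the Green function from infinity to an interior point of an edge. Along it the matrix in (2.4) has distinct eigenvalues. Diagonalise it, and apply one further transformation $I+O(\hbar)$. The system becomes diagonal up to a remainder $O(\hbar/(1+|x|^2))$.

The two diagonal entries differ by $2s\lambda$ plus a uniformly integrable term, and $\mathrm{Re}(s\int\lambda)$ is monotone on the line. So the Volterra equation for the solution recessive at infinity has a bounded kernel. It follows that $\psi^\pm$ equals, up to a constant and a relative error $O(\hbar)$, the WKB solution

$$\Psi=y^{-1/2}\exp\Big(\int s\lambda+\omega\Big)\Big(1,\frac{y-A}{B}\Big)^t\tag{4.5}$$

on the sheet of $\infty^\mp$. The form of (4.5) comes from the first two orders of the Riccati equation

$$\eta'=A'+(\eta-A)\frac{B'}{B}+\frac sP(A^2+BC-\eta^2),\qquad \eta=A+B\psi_2/\psi_1 .$$

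On the two sides of an edge the leading terms belong to different eigenvalues. Each Wronskian therefore also has relative error $O(\hbar)$.

By continuity it suffices to evaluate the leading term when $B$ has no zero on $\Delta$. Write $s\lambda+\omega=\Omega+\frac12d\log B$, where $\Omega$ is odd in $y$. Near a vertex, use the factor $(B/y)^{1/2}\exp\int\Omega$, with the integral starting at that vertex.

At an inner vertex, choose $y^{1/2}$ in each sector to be $i$ times its continuation from the preceding sector. This is consistent, because a full turn also multiplies $y^{1/2}$ by $i$. Successive sectors then have Wronskian $2i$. At a leaf one finds $[\Psi,M\Psi]=2i$ in the same way. So (3.1) gives $\hat c=i/2$ at every corner in this normalisation.

Since $\hat c$ has degree $-2$ in $\psi$, the ratio (3.3) is $\exp(-2\int\Omega)$, with the integral taken along the dart. This equals $\exp\oint_{\gamma_e}\Omega$ for $\psi^+$, and its reciprocal for $\psi^-$. ∎

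In particular the sign found in section 3 is $(-1)^{g+1}$, so that $\zeta^\pm=Z^\pm q^{-\ell}$ lies in $\mathbb T$.

**Theorem 3.** *Consider systems (2.4) with $s\in s_0+\mathbb Z$ and a fixed non-truncated marked monodromy $Z^+$, for example those attached to a solution of the hierarchy. As $\mathrm{Re}\,s\to+\infty$ with $Z^+q^{-\ell}$ in a compact subset of $\mathbb T\setminus\Theta$,*

$$(A,B,C,h)=\Pi^{-1}(Z^+q^{-\ell})+O(1/s)\qquad \text{modulo }\mathbb C^*.\tag{4.6}$$

*If $2s_0\notin\mathbb Z$ and no $F_e$ vanishes, the same holds as $\mathrm{Re}\,s\to-\infty$, with $Z^+$ replaced by the $Z^-$ of (3.6).*

*Proof.* Take a small ball transverse to the $\mathbb C^*$-orbits. By Lemma 4.2, the holomorphic maps $Z^+q^{-\ell}$ converge on it to the biholomorphism $\Pi$, at the rate $O(\hbar)$. So they attain a prescribed value $\zeta$ at a point within $O(\hbar)$ of $\Pi^{-1}(\zeta)$. By Lemma 3.1 that point is the given system. The other end is treated in the same way, with $\psi^-$ in place of $\psi^+$. ∎

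The leading term of (4.6) solves a Jacobi inversion problem on $\Sigma$ whose argument is linear in $n$.

## 5. Reductions of the Order

An *invariant family of order $r$* is a closed $\mathbb C^*$-stable subvariety $\mathcal W\subset\mathcal M$ with two properties:

- its components have dimension $r+2$ and dominate the $s$-line;
- for very general $z\in\mathcal W$ and every $k\in\mathbb Z$, it contains a system $T^kz$ with exponent $s+k$ and the same monodromy.

By section 2, a solution of order $r$ without scalar local monodromy generates such a family. Throughout this section $\mathcal W$ is an invariant family with a component $W$ that contains a non-truncated system.

### The limit of an invariant family

**Lemma 5.1.** *There is an irreducible de Rham subvariety $S\subset\mathbb T$ of dimension $r$ which contains the image under $\zeta^+$ of an open subset of $W$, and which satisfies*

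$$\zeta\cdot F(q^\ell\zeta)^\varepsilon\in S\qquad\text{for all }\zeta\in S\text{ and }\mathrm{Im}\,s\gg0.\tag{5.1}$$

Here $F^\varepsilon$ is the vector with components $\prod_fF_f^{\varepsilon_{ef}}$.

*Proof.* Let $\mathcal S$ be the union of the translates, by $e^{2\pi ik\ell}$ with $k\in\mathbb Z$, of the de Rham closure of $\Pi(\mathcal W\cap\mathcal M_0)$. It is a countable union of de Rham subvarieties of dimension at most $r$.

Let $z$ be very general, with $\zeta^\pm(z)$ defined. By Lemma 4.1, choose $k_0$ with $\zeta^\pm(T^{k_0}z)\notin\Theta$. Let $k\to\pm\infty$ in such a way that $e^{2\pi i(k-k_0)\ell}\to1$. By Theorem 3, $T^kz$ converges modulo $\mathbb C^*$ to $\Pi^{-1}\zeta^\pm(T^{k_0}z)$. The limit lies in $\mathcal W$, so $\zeta^\pm(z)\in\mathcal S$.

By Baire's theorem, $\zeta^+$ maps a ball in $W$, on which $\mathrm{Re}\,s>0$, into one irreducible member $S$ of $\mathcal S$. By Lemma 3.1, $(s,\zeta^+)$ is injective modulo $\mathbb C^*$. Hence $\dim S=r$, and the image contains an open subset of $\mathbb C\times S$.

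The functions $F_e(q^\ell\zeta)$ are meromorphic on $\mathbb C\times S$ and tend to $1$ as $\mathrm{Im}\,s\to+\infty$. They do not vanish identically, so $\zeta^-$ is defined on a smaller ball. By Baire's theorem again, it takes values in an irreducible member $S'$ of $\mathcal S$. By (3.6) and analytic continuation, $\zeta F(q^\ell\zeta)^\varepsilon\in S'$ wherever it is defined on $\mathbb C\times S$. Letting $\mathrm{Im}\,s\to+\infty$ gives $S\subset S'$, and so $S'=S$. ∎

The next lemma is a special case of Ax's theorem [20], cf. [21]. We include a short proof.

**Lemma 5.2.** *Monomials $\zeta^k$ that are pairwise non-proportional on $S$ are linearly independent over the field $\mathbb C(S)$ of de Rham rational functions.*

*Proof.* Their logarithmic differentials are rational. Differentiating a shortest linear relation therefore shows that some non-constant monomial lies in $\mathbb C(S)$. It then has a zero on the smooth completion of some curve in $S$. Since $\mathrm{Pic}^{g-1}\Sigma$ is complete, a small loop round this zero lies over a small ball in $\mathrm{Pic}^{g-1}\Sigma$. The part of $\mathbb T$ over that ball is simply connected, and the monomial has no zeros or poles there. Its winding number along the loop is thus zero, a contradiction. ∎

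### Computation of the order

Regard $Z=q^\ell\zeta$ as a function on $\mathbb C\times S$, and give the monomial $Z^k$ the *weight* $k\cdot\ell$. A power series in $Z$ has only finitely many terms below any given weight. If it vanishes for $\mathrm{Im}\,s\gg0$, then so does its part of each weight. By Lemma 5.2 we may therefore compare coefficients, once proportional monomials have been collected. This remains true for coefficients in $\mathbb C(S)$.

Put

$$K=\{k\in\mathbb Z^{\mathcal E}:\ Z^k\text{ is constant on }\mathbb C\times S\},\qquad d=|\mathcal E|-\mathrm{rank}\,K .$$

The map $(s,\zeta)\mapsto Z$ is locally injective, so $r+1\le d$.

If $k\in K$, then $k\cdot\ell=0$ and $\zeta^k$ is constant on $S$. So (5.1) gives

$$\sum_f(k\varepsilon)_f\log F_f=0 .\tag{5.2}$$

Since $\sum\ell_e=1$, no nonzero $k\in K$ lies in the kernel of $\varepsilon$. Thus (5.2) supplies $|\mathcal E|-d$ independent relations. In each of them the coefficients sum to zero.

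By (3.4) and (3.5), $F_e=1+m_e(1+\cdots)$, where the dots have positive weight and

$$m_e=\begin{cases}Z_e&\text{for an inner edge},\\ \tau_iZ_e&\text{for an edge ending at }x_i,\ \tau_i\neq0,\\ Z_e^2&\text{for an edge ending at }x_i,\ \tau_i=0.\end{cases}\tag{5.3}$$

Each $F_e$ is a power series in the $m_f$. Call two edges *equivalent* if $m_e/m_f$ is constant on $\mathbb C\times S$.

**Lemma 5.3.** *There are exactly $d$ equivalence classes. Equivalent edges have $F_e=F_f$ and $m_e=m_f$. Moreover $r=d-1$.*

*Proof.* The $m_e$ generate a group of rank $d$ modulo constants, so there are at least $d$ classes. The series $\log F_e$ for representatives of distinct classes have non-proportional leading terms, so they are linearly independent. By (5.2) there are at most $d$ of them.

Hence there are exactly $d$ classes. It also follows that the representatives $m^{(1)},\dots,m^{(d)}$ may be treated as independent variables, and that (5.2) spans all linear relations among the $\log F_e$.

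Every $\log F_e$ is a linear combination of the $d$ representative logarithms. Comparing linear terms gives $\log F_e=c\log F_f$, where $f$ represents the class of $e$. The coefficients of this relation must sum to zero, so $c=1$.

Now let $G$ be a de Rham rational function on $\mathbb T$ that is regular at the general point of $S$ and vanishes on $S$. By (5.1), $G(\zeta\exp(\varepsilon\log F))=0$. Expand this by Taylor's formula in the invariant vector fields. The result is a power series in $m^{(1)},\dots,m^{(d)}$ with coefficients in $\mathbb C(S)$, and all these coefficients must vanish.

The coefficient of $m^{(i)}$ is the derivative of $G$ along $\varepsilon\mathbf 1_i$, where $\mathbf 1_i$ is the indicator vector of the $i$-th class. So the vectors $\varepsilon\mathbf 1_i$ are tangent to $S$. They span a space of dimension $d-1$, because the kernel of $\varepsilon$ consists of the constants. Hence $r\ge d-1$. ∎

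Equivalent edges have $m_e$ of equal weight. Under hypothesis (a) of Theorem 1 this forces $d=2g+1$, and so $r=2g$. Note that we have proved this for every invariant family containing a non-truncated system.

### Folding the tree

We next show that the equivalence of edges comes from a covering map. At each leaf with $\tau_i=0$, merge the two darts of its edge into one dart $\alpha$, with $\alpha^*=\alpha$. Let $H$ be the resulting set of darts in one turn.

Write $\alpha^+$ for the successor of $\alpha$, and put $\sigma\alpha=(\alpha^*)^+$. The permutation $\sigma$ rotates the three darts leaving an inner vertex, and fixes a dart leaving a leaf. Put $\eta_\alpha=\tau_i^{-2}$ if $\alpha$ leaves the leaf $x_i$, and $\eta_\alpha=1$ otherwise.

Let $c_\alpha\neq0$ be the number (3.2) at the final corner of $\alpha$. Formulae (3.3)–(3.5) become

$$\frac{c_{\alpha^+}}{c_\alpha}=\xi_{\alpha^+},\quad \xi_\alpha=\eta_\alpha m_\alpha,\qquad F_\alpha=1+m_\alpha R_\alpha R_{\alpha^*},\quad R_\alpha=1+\xi_{\alpha^+}R_{\alpha^+}.\tag{5.4}$$

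Define the *type* of $\alpha$ to be $(\eta_\alpha;\,m_\alpha,m_{\sigma\alpha},m_{\sigma^2\alpha})$.

**Lemma 5.4.** *The unordered pair of types of $\alpha$ and $\alpha^*$ depends only on the class of their edge.*

*Proof.* By Lemma 5.3, the series $R_\alpha R_{\alpha^*}$ depends only on the class. We may take $\alpha$ to leave an inner vertex. Write the two types as $(1;m,a,b)$ and $(\eta;m,a',b')$. The letters $m,a,b,a',b'$ are among the variables $m^{(i)}$. If $\eta\ne1$, then $a'=b'=m$.

The linear part of the series is $\Gamma_m=a+\eta a'$. Setting all the variables equal to $1$ determines $\eta$. Then $\Gamma_m$ determines $a$ if $\eta\neq1$, and the unordered pair $\{a,a'\}$ if $\eta=1$.

By (5.4), the quadratic part is

$$\eta aa'+a(\Gamma_a-b)+\eta a'(\Gamma_{a'}-\eta b').$$

So $ab+\eta^2a'b'$ is determined as well. If $\eta\ne1$, this gives $b$. If $\eta=1$, it gives the unordered pair $\{ab,a'b'\}$. The matching of these monomials with $a,a'$ is unique unless $a=a'$ or both monomials equal $aa'$. In those cases the two matchings give the same pair of types. ∎

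Thus $\sigma$ and $*$ descend to the set $H'$ of types. The involution $*$ has $d$ orbits on $H'$, and $\alpha\mapsto\alpha^+$ is again a single cycle.

In the coordinate $\int\lambda$, the exterior of $\Delta$ is a half-cylinder made of one half-strip for each $\alpha\in H$. The width of the strip is $\pi$ times the weight of $m_\alpha$, so it depends only on the type. The $x$-plane is recovered by gluing the side of $\alpha$ to that of $\alpha^+$, and the base of $\alpha$ to that of $\alpha^*$. A base with $\alpha^*=\alpha$ is folded in half.

The same gluing for $H'$ produces a Riemann surface, and a holomorphic map $f$ from the sphere onto it. The target is therefore a sphere. Since $f^{-1}(\infty)=\{\infty\}$, the map $f$ is a polynomial. The image of $\Delta$ is a tree with $d$ edges, whose vertices have valency one or three. If it has $N''+1$ leaves, then $d=2N''-1$, and so

$$r=2(N''-1).\tag{5.5}$$

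On the strip $\alpha$, give the line spanned by $\phi_\alpha+\chi_\alpha c_\alpha\psi$ the projective coordinate $\chi_\alpha$. The marked line is $\chi_\alpha=\infty$. By (3.2) and (3.3), the transition maps are

$$\chi_\alpha=1+\xi_{\alpha^+}\chi_{\alpha^+},\qquad \chi_\alpha\chi_{\alpha^*}=-1/m_\alpha .\tag{5.6}$$

They depend only on the types, so the marked projective local system descends through $f$. It has no monodromy at the trivalent vertices of the image, since these are unramified images of inner vertices of $\Delta$. It is thus a pull-back from a plane with $N''+1$ punctures.

The equalities $m_e=m_f$ hold on an open subset of $W$, and hence at all its non-truncated points. When $\mathcal W$ is generated by a solution, these include points of the orbit. Therefore $N'\le N''$, and $r\geq2(N'-1)$.

All fibres of $H\to H'$ have $\deg f$ elements. Under hypothesis (b), some value of $\eta$ is taken by only one dart. Then $\deg f=1$ and $r=2g$.

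### The converse

It remains to prove that $r\le2(N'-1)$. Let the marked monodromy be pulled back by a polynomial $f$ from a plane with $N'+1$ punctures. The marked line is not invariant under the whole monodromy group, since the solution is not truncated. So $N'\ge1$.

Lift the lower local system to $SL_2$, and fix logarithmic extensions at its finite punctures. For each large $s$ on the orbit, extend it at infinity so that the marked solution vanishes to an order $s'$ with $|s'-s/\deg f|\le1$. This gives a logarithmic connection on a bundle $\mathcal O(k)\oplus\mathcal O(-k)$, with $k\ge0$.

If $2k>N'$, then $\mathcal O(k)$ is invariant. It is not the marked line, so the residue theorem gives $k=-s'+O(1)<0$, which is impossible. Hence $k$ is bounded.

The lower connections are thus given by rational matrices of bounded degree. Their pull-backs are related to (2.4) by projective gauge transformations of bounded degree. Indeed, the extensions at finite points are independent of $s$, and at infinity the marked lines agree and the exponents differ by $O(1)$.

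The existence of such a matrix, with the given finite exponents, and of such a gauge transformation is a constructible condition on $\mathcal M$. It holds along the orbit, and hence on a dense open subset of $\mathcal W$.

Fix a generic $s$. The lower monodromy is then irreducible, and its $N'+2$ local traces take finitely many values. Such representations depend on at most $2(N'-1)$ parameters up to conjugacy. Each gives finitely many values of $Z^+$. By Lemma 3.1, $r\le2(N'-1)$. This completes the proof of Theorem 1.

## 6. Independent Lattice Parameters

To prove Theorem 2 we move the lattice parameters until the Chebotarev tree suits the given monodromy. The following lemma is related to results on framed local systems in [22].

**Lemma 6.1.** *Suppose that no local monodromy at the $x_i$ is scalar, and that the marked line belongs to no invariant set of one or two lines. Then there is a trivalent tree with leaves $x_i$ on which all the Wronskians $w_e$ are nonzero.*

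*Proof.* Draw a Jordan curve through the $x_i$. Continuing $\psi^+$ inwards across its $N+1\ge3$ arcs gives a cyclic sequence of lines $\Lambda_i$. The local monodromies $M_i$, suitably oriented, generate the monodromy group and satisfy $M_i\Lambda_{i-1}=\Lambda_i$. Trivalent trees inside the curve are dual to triangulations of the polygon with vertices $\Lambda_i$. We need a triangulation in which every side and diagonal joins distinct lines.

A half twist of the curve replaces $(M_i,M_{i+1})$ by $(M_i^{-1}M_{i+1}M_i,\,M_i)$, and $\Lambda_i$ by $M_i^{-1}\Lambda_{i+1}$. The inverse twist replaces $\Lambda_i$ by $M_{i+1}\Lambda_{i-1}$.

Call $M_i$ *idle* if $\Lambda_{i-1}=\Lambda_i$. Half twists slide an idle element forwards without losing any line. At the first line that it does not fix, the number of idle elements drops by one. We can therefore continue until every idle element fixes all the lines. A non-scalar matrix fixes at most two lines. So if some curve gives three distinct lines, we obtain a curve with at least three lines and no idle element.

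Such a polygon has a suitable triangulation. If some line occurs only once, join its vertex to all the others. Otherwise choose three consecutive distinct lines, cut off the middle vertex, and use induction.

Suppose instead that every curve gives exactly two lines. Take a curve with the fewest idle elements, and call its lines $\Lambda,\Lambda'$. The idle elements fix both. Let $M_{i+1}$ map $\Lambda'$ to $\Lambda$. After sliding idle elements past it, we may assume that $M_i$ maps $\Lambda$ to $\Lambda'$.

The inverse twist replaces $\Lambda_i=\Lambda'$ by $\Lambda''=M_{i+1}\Lambda\neq\Lambda$, and keeps the number of idle elements. If $\Lambda'$ occurs elsewhere, then $\Lambda''=\Lambda'$ because there are only two lines. If not, there is an idle element, unchanged by the twist, which fixes $\Lambda$, $\Lambda'$ and $\Lambda''$. Again $\Lambda''=\Lambda'$. So every $M_i$ preserves $\{\Lambda,\Lambda'\}$, contrary to hypothesis. ∎

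*Proof of Theorem 2.* The marked line of a solution is never invariant. Otherwise it would span a line subbundle of the trivial bundle of degree $s+O(1)>0$. Outside the two excepted cases, Lemma 6.1 therefore provides a tree $\Delta_0$.

Let $\Bbbk$ be the algebraic closure of $\mathbb Q(\mu,\nu,n_2,\dots,n_N)$. The components of the orbit closure, and the birational maps between them, are defined over a finitely generated extension of $\Bbbk(t_1,\dots,t_N)$. Spread them out over a $\Bbbk$-variety with this function field, and shrink it so that every fibre gives an invariant family of order $r$.

Let $\mathcal Y$ be the total space of one component. It is irreducible, and it dominates the $t$-space because the $t_i$ are independent over $\Bbbk$. By generic local triviality [27], a smooth dense open subset $\mathcal Y^\circ$ is a topological fibre bundle over a Zariski open set $U$ of the $t$-space.

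The Wronskians on $\Delta_0$ are nonzero at a point of the orbit, and hence at a nearby point of $\mathcal Y^\circ$. By the cell decomposition recalled in section 2, there is a path in $U$ that carries $\Delta_0$ to a regular Chebotarev tree satisfying (a). Lift this path to $\mathcal Y^\circ$, perturbing it to avoid $2s\in\mathbb Z$.

The Wronskians continue analytically along the lift, so they do not vanish identically near its end. We obtain an invariant family of order $r$ which contains a non-truncated system and whose tree satisfies (a). By section 5, $r=2g$. ∎

## 7. Special Cases: N=2, N=3

### N=2:

This is the four-parameter equation of [2]. The lattice parameters are regular exactly when the three poles are not collinear, that is, when $t_1/t_2$ is not real. A non-truncated solution has order $2$ or $0$.

Order $0$ requires all three edges to be equivalent. By Lemma 5.4, either the three $\tau_i^2$ are equal, or each is $0$ or $1$. Up to affine changes of $x$ and of $f$, the construction of section 5 leaves only the following cases.

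| poles $x_i$ | exponents $\pm\theta_i$ modulo $\mathbb Z$ | polynomial $f$ |
|---|---|---|
| $x^3=1$ | $\theta,\ \theta,\ \theta$ | $x^3$ |
| $(3x-4)(3x^2+2x+1)=0$ | $\frac13,\ \frac12,\ \frac12$ | $4x^3-3x^4$ |
| $(x-3)(x^2+5x+40)=0$ | $\frac12,\ \frac13,\ \frac13$ | $x^3(x^2+5x+40)$ |

The ramification in the last two rows is read from the identities

$$4x^3-3x^4-1=-(x-1)^2(3x^2+2x+1),\qquad x^3(x^2+5x+40)-1728=(x-3)(x^2+4x+24)^2.$$

### N=3:

The tree has two inner vertices, and a non-truncated solution has order $4$, $2$ or $0$. Order $2$ requires the image tree to have one trivalent vertex, so that $\deg f=2$. The four poles then form a parallelogram, and opposite poles have equal $\tau_i^2$. In every other regular case, a non-truncated solution of the fourth-order system of [1] is either algebraic or of order exactly four.

## 8. Connection with Garnier Systems

By section 2, $T$ is a Schlesinger transformation of the Garnier system in $N-1$ variables, acting at a single pole. Pull-backs are a known source of algebraic solutions of the continuous Garnier systems, cf. [28]. Theorem 1 shows that, under its hypotheses, they account for every lowering of the order in the discrete hierarchy. In particular the order is then always even.

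The two cases excepted in Theorem 2 are also known from the continuous theory. Scalar local monodromy removes a singular point [29], and monodromy preserving a pair of lines leads to solutions in theta functions, cf. [30].

We have not treated algebraically dependent lattice parameters when the tree is not regular or the solution is truncated. There the curve (2.5) must be replaced by a singular one, and Lemma 4.2 would need local models at its singular points. It remains open whether polynomial pull-backs and the two degenerations above give all reductions of the order in those cases.
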